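# A short proof that 2-connected graphs have rainbow connection number at most ⌈n/2⌉

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every 2-connected graph on $n$ vertices has rainbow connection number at most $\lceil n/2\rceil$. The key observation is that a 2-connected graph of even order, other than a cycle, has either a removable odd ear or two even ears that can be removed independently. One colouring rule handles both cases. We also give a short self-contained proof of the bound $(2+\varepsilon)n/\kappa+23/\varepsilon^2$ for $\kappa$-connected graphs.

## 1. Introduction

Graphs are finite and simple. A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. The *rainbow connection number* $rc(G)$, introduced in [4], is the least number of colours in an edge-colouring of $G$ in which every two vertices are joined by a rainbow path.

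**Theorem 1.** *Every 2-connected graph $G$ on $n$ vertices satisfies $rc(G)\le\lceil n/2\rceil$.*

Cycles of length at least 4 attain this bound [4].

**Previous results.** Caro, Lev, Roditty, Tuza and Yuster [2] proved the bounds $2n/3$ and $n/2+O(\sqrt n)$. Chandran, Mathew and Rajendraprasad [3] proved $\lceil n/2\rceil+1$. The sharp bound is due to Li and Liu [6] and to Ekstein, Holub, Kaiser, Koch, Matos Camacho, Ryjáček and Schiermeyer [5]. It is the main result of the joint paper [7] by the authors of [3] and [6].

These proofs add ears, spending one colour for every two new vertices. An ear of even length adds an odd number of vertices, so even ears must share colours. Most of the work arises because one ear may be attached to the interior of another.

- The proof in [3] analyses chains of ears, each attached to the previous one, and then treats the leftover even ears.
- The proof in [6] uses a longest-ear decomposition. It distinguishes cases by parity and by how the last ear meets the previous one, and has a separate argument for ears of length 2.
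- The proof in [5] uses three types of two-ear extension, a structural lemma on bridges, and a second colouring invariant for the final stage.

**What is new.** Our contribution is the proof. Lemma 2 shows that one never needs to colour an ear attached to another ear in the same step. We also weaken the auxiliary condition carried through the induction, so that it survives every step, including ears of length 2. This leaves one colouring rule and one verification. Odd $n$ reduces to even $n$ by subdividing an edge.

The colouring of a single ear is standard [2, 3, 5, 6]. The idea of joining the midpoints of two even ears through a path that misses a colour is from [6]. Condition (ii) below is a weakening of the "noncomplete" condition of [6], called "safe" in [5].

Section 2 contains the whole proof of Theorem 1. Section 3 is independent of it and proves the other general upper bound of [3], for $\kappa$-connected graphs.

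## 2. Proof of Theorem 1

An *ear* of a graph $H$ is a path with two distinct ends in $H$ whose edges and inner vertices are not in $H$. It is *odd* or *even* according to its number of edges. We use only the following textbook facts, which go back to Whitney [8].

- Any two vertices of a 2-connected graph lie on a common cycle.
- Adding an ear to a 2-connected graph gives a 2-connected graph.
- A 2-connected graph can be built from any one of its cycles by successively adding ears.

**Lemma 2.** *Let $G$ be a 2-connected graph of even order that is not a cycle. Then $G$ is obtained from a 2-connected subgraph $H$ by adding either one odd ear of $H$, or two even ears of $H$ with disjoint interiors.*

*Proof.* Write $G=G'\cup P$, where $G'$ is 2-connected and $P$ is an ear of $G'$. We may assume that $P$ is even, so $G'$ has odd order. Let $C$ be a cycle of $G'$ through both ends of $P$.

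If $G'=C$, then one of the two arcs of $C$ between the ends of $P$ is odd. This arc is an ear of the cycle formed by $P$ and the other arc.

Otherwise, build $G'$ from $C$ by adding ears, and let $G'=H\cup Q$ be the last step. Since $C\subseteq H$, both $P$ and $Q$ are ears of $H$, and their interiors are disjoint. If $Q$ is even, we are done. If $Q$ is odd, it is an odd ear of the 2-connected graph $H\cup P$. ∎

An edge-colouring of a graph on $2m$ vertices from a palette of $m$ colours is *good* if

1. any two vertices are joined by a rainbow path, and
2. for any two 2-element vertex sets $A$ and $B$, some rainbow path from $A$ to $B$ misses a colour of the palette.

We call these conditions (i) and (ii). One-vertex paths are allowed, so (ii) is automatic when $A$ and $B$ intersect.

**Proposition 3.** *Every 2-connected graph $G$ of even order has a good colouring.*

*Proof.* We use induction on the number of edges. If $G$ is a cycle of length $2m$, colour its edges $1,\dots,m,1,\dots,m$ in order. Every shortest path is rainbow, and it misses a colour unless its ends are antipodal. Hence this colouring is good.

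Otherwise take $H$ from Lemma 2. It has even order, so it has a good colouring, whose colours we call *old*.

**The colouring.** First we choose an old colour $\gamma$. If there is one odd ear, $\gamma$ is arbitrary.

If there are two even ears $P$ and $Q$, then by (ii) some rainbow path $R$ in $H$ joins an end of $P$ to an end of $Q$ and misses an old colour. Let $\gamma$ be that colour. If the ears share an end, we take $R$ to be a single common end. Label the ears $P=x_0\dots x_{2p}$ and $Q=y_0\dots y_{2q}$ so that $R$ runs from $x_{2p}$ to $y_0$. Then $x_0\ne y_0$, because either $y_0=x_{2p}$ or the ears are disjoint.

Now colour each added ear $z_0\dots z_\ell$ by the following rule. With $k=\lfloor \ell/2\rfloor$, its edges receive, in order, the first $\ell$ terms of
$$c_1,\dots,c_k,\ \gamma,\ c_1,\dots,c_k,$$
where $c_1,\dots,c_k$ are distinct new colours.

On an even ear, $c_k$ occurs only once. The two even ears use the same colour $\tau$ as their $c_k$, and share no other new colour. We call their midpoints $x_p$ and $y_q$ the *tips*. An odd ear has no tip.

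An odd ear adds $2k$ vertices and $k$ colours. Two even ears add $2p+2q-2$ vertices and $p+q-1$ colours. So the palette has the required size.

**Exits.** Every vertex $v$ outside $H$ has a unique path to $H$ that follows its ear and avoids the edge coloured $\gamma$. Call this path the *exit* of $v$. The exit of a vertex of $H$ is the one-vertex path. Let $f(v)$ be the end of the exit in $H$, and let $S(v)$ be the set of colours on the exit. Exits are rainbow and use only new colours. Explicitly,
$$S(z_i)=\{c_1,\dots,c_i\}\quad(i\le k),\qquad S(z_j)\subseteq\{c_{j-k},\dots,c_k\}\quad(j>k).$$
In particular, $\tau$ occurs only on the exits of the tips.

We claim that
$$u\ne v\ \text{ and }\ S(u)=S(v)\quad\Longrightarrow\quad f(u)\ne f(v).\tag{$*$}$$
This is clear if the sets are empty. If $u$ and $v$ lie on the same ear, their exits have equal length and so lead to opposite ends. If they lie on different ears, they are the two tips, whose exits end at $x_0\ne y_0$.

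**Proof of (i).** Every pair of distinct vertices $u,v$ is of one of three types.

- **(a) $S(u)$ and $S(v)$ are disjoint.** Then the two exits extend any rainbow $f(u)$–$f(v)$ path in $H$ to a rainbow $u$–$v$ path.

- **(b) $S(u)$ and $S(v)$ intersect, and $u=z_i$, $v=z_j$ lie on one ear, with $i<j$.** Then $j-i\le k$. Indeed, this is clear if $j\le k$ or $i>k$, and otherwise the formulas for $S$ give $j-k\le i$. Equal colours on the ear are $k+1$ positions apart, so $z_i\dots z_j$ is rainbow. It also misses a colour, since the palette has more than $k$ colours.

- **(c) $u$ and $v$ are the two tips.** Go from $x_p$ along $P$ to $x_{2p}$, then along $R$ to $y_0$, then along $Q$ to $y_q$. The first part uses $\gamma$ and the new colours of $P$ other than $\tau$. The second uses old colours other than $\gamma$. The third uses the new colours of $Q$. So this path is rainbow.

**Proof of (ii).** Suppose that (ii) fails for $A=\{u,u'\}$ and $B=\{v,v'\}$. These sets are then disjoint, and no pair in $A\times B$ has type (b).

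No pair has type (c) either. If, say, $u$ and $v$ were the tips, then $u'$ and $v'$ would not be tips, and their path of type (a) would miss $\tau$.

So all four pairs have type (a), and their paths use every new colour. Thus each of $S(u),S(u')$ is the complement of each of $S(v),S(v')$ in the set of new colours. Hence $S(u)=S(u')$ and $S(v)=S(v')$. By $(*)$, both $f(A)$ and $f(B)$ have two elements. By (ii) for $H$, some rainbow path in $H$ from $f(A)$ to $f(B)$ misses an old colour. Its extension by exits is a rainbow path from $A$ to $B$ that misses the same colour, a contradiction. ∎

*Proof of Theorem 1.* For even $n$, apply Proposition 3. For odd $n$, subdivide an edge $xy$ by a new vertex $w$. The resulting graph is 2-connected, so it has a good colouring with $(n+1)/2$ colours. Give $xy$ the colour of $xw$. A rainbow path between original vertices remains rainbow when $xwy$ is replaced by $xy$. ∎

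## 3. Higher connectivity

**Theorem 4** ([3, 7]). *Let $G$ be a $\kappa$-connected graph on $n$ vertices, where $\kappa\ge1$. For every integer $l\ge0$,*
$$rc(G)\le\frac{2l+1}{\kappa l+1}\,n+2l(2l+2)-1 .$$
*Consequently, $rc(G)\le(2+\varepsilon)n/\kappa+23/\varepsilon^2$ for every $\varepsilon\in(0,1)$.*

The proof in [3] combines a short packing argument, which we keep, with the following lemma of Basavaraju, Chandran, Rajendraprasad and Ramaswamy [1]. Their proof of the lemma constructs shortest ears one at a time and uses isometric cycles to keep the colourings of overlapping ears consistent. We use their colour pattern and a breadth-first forest, which also appears in their algorithm. However, we colour all edges at once, so no consistency argument is needed.

**Lemma 5.** *Let $G$ be connected and bridgeless. Suppose that $G[D]$ is connected and every vertex is within distance $r$ of $D$. Then $rc(G)\le rc(G[D])+r(r+2)$.*

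*Proof.* The case $r=0$ is trivial. For $r\ge1$, by induction it suffices to find a set $D'$, containing $D$ and all its neighbours, with $G[D']$ connected and $rc(G[D'])\le rc(G[D])+2r+1$.

For each vertex at distance $i\ge1$ from $D$, choose a *parent edge of level $i$* leading to a vertex at distance $i-1$. Following parent edges from $v$ gives a path $T(v)$ to $D$, which is trivial if $v\in D$. Group the vertices outside $D$ into *branches* according to the last edge of $T(v)$, called the *stem* of the branch.

Call two branches adjacent if an edge joins them. Properly 2-colour a spanning tree of each component of this adjacency graph with the labels *low* and *high*. Then every branch has an edge $xy$, other than its stem, with $x$ in the branch and $y$ either in a branch of the opposite label or in $D$. This follows from the labelling if the branch is adjacent to another branch, and otherwise from the fact that its stem is not a bridge. The edge $xy$ is not a parent edge.

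Colour $G[D]$ optimally and take new colours $1,\dots,2r+1$. A parent edge of level $i$ gets colour $i$ in a low branch and $2r+2-i$ in a high branch. All remaining edges get colour $r+1$.

For each branch, $T(x)$, $xy$ and $T(y)$ form a walk from $D$ to $D$ that contains the stem. Its colours strictly increase in one direction. Let $D'$ consist of $D$ and the vertices of these walks. Every neighbour of $D$ is an end of a stem, so it lies in $D'$.

For $v\in D'\setminus D$, let $m(v)$ be the colour on which one of these increasing walks enters $v$. For $v\in D$, put $m(v)=0$. Each $v\in D'$ has two rainbow paths to $D$ in $G[D']$, both trivial if $v\in D$. One uses only new colours at most $m(v)$, and the other only new colours greater than $m(v)$. If $m(u)\le m(v)$, take the first path from $u$ and the second from $v$, and join their ends by a rainbow path in $G[D]$. The resulting walk repeats no colour, so it contains a rainbow $u$–$v$ path. ∎

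*Proof of Theorem 4.* Giving distinct colours to the edges of a spanning tree shows that $rc(F)\le|V(F)|-1$ for every connected graph $F$. This settles $\kappa=1$. Let $\kappa\ge2$, so that $G$ is bridgeless.

Start with $D=\{v_0\}$. While some vertex is at distance $2l+1$ from $D$, add to $D$ the vertices of a shortest path from it to $D$. Let $v_1,\dots,v_t$ be the vertices chosen. At the end, $G[D]$ is connected, $|D|=1+(2l+1)t$, and every vertex is within distance $2l$ of $D$.

The balls of radius $l$ about $v_0,\dots,v_t$ are disjoint. If $t\ge1$, each sphere of radius $1,\dots,l$ about one centre separates it from the other centres, and so has at least $\kappa$ vertices. Thus $(t+1)(\kappa l+1)\le n$, which gives
$$|D|\le\frac{2l+1}{\kappa l+1}\,n.$$
This also holds when $t=0$, since $n>\kappa$. Lemma 5 with $r=2l$, together with $rc(G[D])\le|D|-1$, gives the first bound.

For the second bound, take $l=\lceil1/\varepsilon\rceil$ and $j=l-1$, so that $1\le j<1/\varepsilon$. Then $(2l+1)/(\kappa l+1)\le(2+\varepsilon)/\kappa$ and
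$$2l(2l+2)-1=4j^2+12j+7\le23j^2\le 23/\varepsilon^2.\qquad∎$$
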